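\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Milnor fibers and symplectic surgery with arbitrary gluing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a connected symplectic curve in a symplectic 4-manifold, with arbitrary plane curve singularities and negative definite intersection matrix. We prove that the manifold obtained by replacing a neighbourhood of $C$ with a Milnor fiber is symplectic for \emph{every} gluing diffeomorphism, and that the construction can be carried out in families. This strengthens a theorem of H.~Park and Stipsicz, which provides one such gluing map for a normal crossing configuration. The main step shows that the Milnor fillable contact structure of a 3-manifold is unique up to isotopy and coorientation. A parametric form of this uniqueness holds for all links except $S^3$ and the links of rational double points, where it fails.
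\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The rational blow-down of Fintushel and Stern \cite{FS} removes a neighbourhood of a chain of spheres from a 4-manifold and inserts a Milnor fiber of a cyclic quotient singularity. Symington \cite{Sy} showed that this operation is symplectic when the spheres are. Gay and Stipsicz \cite{GS} conjectured the same for all negative definite configurations of smooth, $\omega$-orthogonal symplectic surfaces and all Milnor fibers, and H.~Park and Stipsicz \cite{PS} proved the conjecture. Convex neighbourhoods of normal crossing configurations which are not orthogonal were later obtained by McLean \cite{McL} and Li--Mak \cite{LM}.

The theorem of \cite{PS} says that \emph{some} gluing map gives a symplectic manifold. That map comes from an abstract equivalence of open books, and its isotopy class is not specified. For the original rational blow-down this is harmless, since all gluing maps give the same manifold. A general singularity link, however, has a large mapping class group, and even the homotopy type of the result can depend on the gluing (Section~\ref{sec:example}). In this paper we show that all these manifolds are symplectic. We also allow the configuration to be singular.

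Let $(X,\omega)$ be a symplectic 4-manifold, not necessarily closed. A compact subset $C\subset \Int X$ is a \emph{singular symplectic curve} if there is a finite set $\Sigma\subset C$ such that
\begin{itemize}
\item $C-\Sigma$ is a smooth symplectic surface, and
\item around each point of $\Sigma$ there is a smooth chart with values in $\C^2$ in which $C$ is a complex curve and $\omega$ tames the complex structure.
\end{itemize}
The closures $C_1,\dots,C_m$ of the components of $C-\Sigma$ are oriented by $\omega$. We call $C$ \emph{negative definite} if the matrix $Q=(C_i\cdot C_j)$ is. The configurations of \cite{PS} are examples, and cusps, tangencies and multiple points are allowed as well; see also Remark~\ref{rem:J}.

\begin{theorem}\label{thm:main}
Let $C\subset (X,\omega)$ be a connected, negative definite singular symplectic curve. Every neighbourhood of $C$ contains a regular neighbourhood $\nu C$ for which the following holds. Let $W$ be a Milnor fiber of a smoothing of a normal surface singularity.
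\begin{enumerate}
\item[(a)] For every orientation preserving diffeomorphism $\phi\colon\partial W\to\partial \nu C$, the manifold
\[
X_\phi=(X-\Int\nu C)\cup_\phi W
\]
carries a symplectic form which agrees with $\omega$ on $X-\Int \nu C$.
\item[(b)] If $\phi$ varies in a continuous family parametrized by a finite CW complex, these forms can be chosen to vary continuously.
\end{enumerate}
Part (a) holds more generally for any strong symplectic filling $W$ of a Milnor fillable contact structure.
\end{theorem}

Negative definiteness cannot be dropped: a line in $\C P^2$ and $W=B^4$ would give $S^4$.

Recall that a contact structure is \emph{Milnor fillable} if it is contactomorphic to the field of complex tangencies on the link of a normal surface singularity (a smooth point is allowed). Caubel, N\'emethi and Popescu-Pampu \cite[Theorem~1.2]{CNP} proved that a closed oriented 3-manifold has at most one such structure \emph{up to contactomorphism}. They discuss uniqueness up to isotopy in \cite[Section~5]{CNP}, and obtain it for rational homology spheres and for certain circle-fibered links. As far as we know, the general case has remained open. It is the main ingredient of Theorem~\ref{thm:main}.

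\begin{theorem}\label{thm:contact}
Let $Y$ be the oriented link of a normal surface singularity.
\begin{enumerate}
\item[(a)] Any two Milnor fillable contact structures on $Y$ are isotopic, after possibly reversing the coorientation of one of them. Equivalently, every element of $\Diff^+(Y)$ is isotopic to one preserving the Milnor fillable plane field.
\item[(b)] Suppose that $Y$ is not of the form $S^3/\Lambda$ with $\Lambda\subset SU(2)$ finite. Then every bundle over a CW complex with fiber $Y$ and structure group $\Diff^+(Y)$ carries a continuous family of Milnor fillable plane fields on its fibers. For each of the excluded manifolds this fails for some bundle over $S^4$.
\end{enumerate}
\end{theorem}

Plane fields are not cooriented here. The reversal in (a) is necessary: on $L(3,1)$ complex conjugation changes the Euler class of the cooriented structure.

The idea of the proof is to replace open books by a convexity argument. Contact forms which are positive on a fixed field of cones, and whose Reeb fields lie in these cones, form a convex set. We construct a cone field which admits a Milnor fillable form of this kind, and whose symmetries account for the whole homotopy type of $\Diff^+(Y)$. The cones are suggested by the description of the Reeb field in \cite{GS, PS}. At the level of isotopy classes, the invariance of the plumbing structure under diffeomorphisms is due to Popescu-Pampu \cite{PP}, building on Neumann \cite{Ne}. For a single smooth surface and a Milnor fiber which is the complement of a smooth divisor, the freedom in the gluing map is already present in Gompf's symplectic sum \cite{Go}.

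Section~\ref{sec:convex} constructs convex neighbourhoods of singular curves, and Section~\ref{sec:cones} constructs the cone fields. Both theorems are proved in Section~\ref{sec:diff}. Section~\ref{sec:example} gives examples in which the gluing map matters.

\section{Convex neighbourhoods of singular curves}
\label{sec:convex}

We use the convention $d^cu=-du\circ J$, so that $d^c\log|z|=d\arg z$. The first step makes $C$ a complex curve; see \cite{We} for a similar construction.

\begin{lemma}\label{lem:J}
A singular symplectic curve $C$ has a neighbourhood $N$ with an integrable complex structure $J$, tamed by $\omega$, for which $C$ is a complex curve.
\end{lemma}

\begin{proof}
The tame complex structures on a symplectic 4-space which preserve a given symplectic plane form a contractible set. Hence the complex structures of the charts near $\Sigma$ extend to a tame complex structure $J_0$ on $TX|_C$ preserving $TC$.

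In a chart, parametrize a branch of $C$ by $t\mapsto(x(t),y(t))$, with the coordinates ordered so that $x'(t)\neq0$ for small $t\neq 0$. Then $(t,s)\mapsto (x(t),y(t)+s)$ is a holomorphic tubular neighbourhood of an annulus in this branch. Let $C'$ be the compact surface obtained from $C$ by removing the discs which these annuli surround. Extend the normal lines over the annuli to a $J_0$-complex complement $L$ of $TC'$. Extend also the holomorphic structure of $L$; this is possible because $\bar\partial$-operators on a Riemann surface can be patched and are always integrable. Finally, extend the tubular neighbourhoods to an embedding of a disc bundle in $L$ whose derivative along $C'$ is the identity.

The complex structure of the total space of $L$ now agrees with the charts over the annuli. We obtain an integrable $J$ near $C$ which equals $J_0$ along $C$. Taming is an open condition, so $\omega$ tames $J$ near $C$.
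\end{proof}

Let now $C=\bigcup C_i$ be a compact, connected, negative definite curve in a complex surface $N$, which we shrink whenever necessary. Let $s_i$ be the canonical section of $\mathcal O(C_i)$, and fix Hermitian metrics on these bundles. If
\[
\psi=\sum a_i\log|s_i|+(\text{a smooth function on }N),\qquad a_i>0,
\]
then $dd^c\psi$ extends to a smooth closed form $\kappa$ on $N$, and $\int_{C_j}\kappa=-2\pi(Qa)_j$ by the Poincar\'e--Lelong formula. We call $\psi$ a \emph{potential} if $\kappa$ is a K\"ahler form.

\begin{lemma}\label{lem:potential}
For any $A_1,\dots,A_m>0$ there is a potential with $\int_{C_j}\kappa=A_j$ for all $j$.
\end{lemma}

\begin{proof}
Since $Q$ is negative definite with nonnegative off-diagonal entries, the solution of $-2\pi Qa=A$ has positive entries. Let $\kappa_0$ be the form associated with $\sum a_i\log|s_i|$. We need a smooth function $u$ with $\kappa_0+dd^cu>0$ along $C$, and find it by a standard gluing of potentials (cf.\ \cite{DP}).

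Because $A_j>0$, we can solve Poisson's equation on the normalization of $C_j$ to get a function $u_j$ with the following properties. It tends to $-\infty$, with small logarithmic poles, at the points over $\Sigma=\operatorname{Sing}C$, and $\kappa_0+dd^cu_j>0$ elsewhere. In a coordinate ball $B$ around a point of $\Sigma$ put $w=M|z|^2-M'$. Choose $M$ so that $\kappa_0+dd^cw>0$ on $B$, and then $M'$ so that $w<u_j-1$ near $C_j\cap\partial B$ for all $j$. On $C_j\cap B$ replace $u_j$ by a regularized maximum of $u_j$ and $w$.

The resulting function on $C$ equals $w$ near the singular point. So it extends to a smooth function $u$ on $N$ such that $\kappa_0+dd^cu$ is positive definite near $\Sigma$ and positive on $TC$. Put $s=\prod s_i$. Along $C$ the form $dd^c|s|^2$ is semipositive, and at smooth points its kernel is $TC$. Adding a large multiple of $|s|^2$ to $u$ completes the proof.
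\end{proof}

\begin{lemma}\label{lem:levels}
Let $\psi$ be a potential. Then $|d\psi|\to\infty$ as one approaches $C$. For $c\ll0$ the set $U_c=C\cup\{\psi\le c\}$ is a regular neighbourhood of $C$, and $d^c\psi$ restricts to a Milnor fillable contact form on $\partial U_c$.
\end{lemma}

\begin{proof}
By Grauert's criterion \cite{Gr}, $C$ contracts to a normal singularity. Let $f_1,\dots,f_n$ generate its maximal ideal and put $\rho=\sum|f_k|^2$. The small levels of $\rho$, with their complex tangencies, define the contact link. Set $\psi_t=(1-t)\psi+t\log\rho$ for $t\in[0,1]$.

Blow up points over $C$ until the total transform of $C$ has normal crossings and the ideal $(f_1,\dots,f_n)$ is locally principal. Near a point of the total transform, $\psi_t$ pulls back to
\[
c_1(t)\log|z_1|+c_2(t)\log|z_2|+(\text{smooth}),
\]
where $c_i(t)>0$ if $\{z_i=0\}$ belongs to the total transform and $c_i(t)=0$ otherwise. The differential of this function tends to infinity, uniformly in $t$. The blow-down map is Lipschitz, so the same is true of $d\psi_t$ on $N$.

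For $c\ll0$ the sets $\{\psi_t=c\}$ therefore form an isotopy of closed hypersurfaces in $N-C$. They are strictly pseudoconvex, because $\psi_t$ for $t<1$, and $\rho$ itself, are strictly plurisubharmonic off $C$. Gray's theorem finishes the proof.
\end{proof}

The estimate in the next proof is a variant of the one in \cite[Proposition~4.1]{McL}.

\begin{proposition}\label{prop:convex}
A connected, negative definite singular symplectic curve $C\subset(X,\omega)$ has arbitrarily small $\omega$-convex regular neighbourhoods with Milnor fillable contact boundary.
\end{proposition}

\begin{proof}
Take $J$ from Lemma~\ref{lem:J} and a potential $\psi$ with $\int_{C_j}\kappa=\int_{C_j}\omega$ for all $j$. The classes $[C_j]$ span the second homology of a regular neighbourhood, so $\omega=\kappa+d\beta$ near $C$ for a smooth 1-form $\beta$. Put $\lambda_t=d^c\psi+t\beta$ for $t\in[0,1]$. The forms $d\lambda_t=(1-t)\kappa+t\omega$ all tame $J$. Hence there are constants $c_1,c_2>0$ such that near $C$
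\[
d\psi\wedge\lambda_t\wedge d\lambda_t\ \ge\ \bigl(c_1|d\psi|^2-c_2|d\psi|\bigr)\operatorname{vol}.
\]
By Lemma~\ref{lem:levels} this is positive along $\partial U_c$ for $c\ll0$, so each $\lambda_t$ is a positive contact form there. For $t=1$ this says that the Liouville field of the primitive $\lambda_1$ of $\omega$ points out of $U_c$. For $t=0$ the contact structure is Milnor fillable, and Gray's theorem applies.
\end{proof}

\begin{remark}\label{rem:J}
{\rm Let $C$ be a compact $J$-holomorphic curve for an arbitrary tame almost complex structure. By Micallef--White \cite{MW}, near a singular point $C$ is complex in a $C^1$ chart whose derivative at that point is complex linear. Interpolate between this chart and a smooth chart with the same derivative, and smooth the surface in the transition region. This $C^1$-small isotopy turns $C$ into a singular symplectic curve, to which Theorem~\ref{thm:main} applies if $C$ is connected and negative definite.}
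\end{remark}

\section{Cone fields for Milnor fillable structures}
\label{sec:cones}

\begin{definition}
A {\bf cone field} on an oriented 3-manifold $Y$ is a subset $K\subset TY$ meeting each tangent space in a convex cone. A positive contact form is {\bf $K$-adapted} if it is positive on the nonzero vectors of $K$ and its Reeb field takes values in $K$.
\end{definition}

\begin{lemma}\label{lem:cone}
The $K$-adapted forms constitute a convex set. If $f\in\Diff^+(Y)$ satisfies $f_*K=\epsilon K$ with $\epsilon=\pm1$, then $\alpha\mapsto\epsilon f^*\alpha$ preserves this set.
\end{lemma}

\begin{proof}
Fix a volume form $\Omega$ and write $d\alpha=\iota_R\Omega$. Then $\alpha\wedge d\alpha=\alpha(R)\Omega$. So $\alpha$ is adapted exactly when $R$ is a nowhere zero section of $K$ and $\alpha>0$ on the nonzero vectors of $K$. Since $R$ is linear in $\alpha$, these conditions are preserved by convex combinations. The second assertion is immediate.
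\end{proof}

Let $\Gamma$ be the graph of the minimal good resolution of a normal surface singularity, with intersection matrix $Q$, genera $g_v$ and self-intersections $e_v$. A vertex is a \emph{node} if $g_v>0$ or its valency is at least three. If there are no nodes, then either $\Gamma$ is a chain and the link is a lens space, or $\Gamma$ is a cycle and the singularity is a cusp.

We construct a symmetric complex model of the plumbing. Fix $a_v>0$ with $A_v=-2\pi(Qa)_v>0$ for all $v$. For each $v$ take a Riemann surface $E_v$ of genus $g_v$ and a holomorphic line bundle $L_v\to E_v$ of degree $e_v$. Mark one point of $E_v$ for each edge at $v$, with a local coordinate $x$ centered there. Choose an area form $\sigma_v$ of total area $A_v$ which equals $dd^c|x|^2$ near the marked points.

Denote points in the fibers of $L_v$ by $y$. Since $A_v+2\pi(e_va_v+\sum a_w)=0$, where the sum is over the edges $vw$, Poisson's equation gives a function $\ell_v=a_v\log\|y\|+u_v$ with the following properties. The function $u_v$ lives on $E_v$ and is smooth except for a pole $a_w\log|x|$ at the marked point of each edge $vw$. Off the zero section and the marked fibers, $dd^c\ell_v=\sigma_v$. In a holomorphic trivialization near a marked point,
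\[
\ell_v-a_v\log|y|-a_w\log|x|-|x|^2
\]
is a harmonic function of $x$. We make it zero by changing the trivialization. Choose a Hermitian metric $|\cdot|_v$ on $L_v$ which is standard in these trivializations, and put $\psi=\ell_v+|y|_v^2$. Near a marked point
\[
\psi=a_v\log|y|+a_w\log|x|+|x|^2+|y|^2 .
\]
Plumb thin disc bundles in the $L_v$ by $(x,y)\mapsto(y,x)$. The functions $\psi$ match and define a potential for $E=\bigcup E_v$. If $v$ is not a node, we take $E_v=\C P^1$ with marked points among $0,\infty$, and make all choices invariant under the standard $T^2$-action on $L_v$.

By Lemma~\ref{lem:levels}, for $c\ll0$ the link $Y=\{\psi=c\}$ carries the Milnor fillable form $\alpha_0=d^c\psi|_Y$. Let $V_v$ generate the rotation of the fibers of $L_v$.

Suppose first that $\Gamma$ has a node. Each edge at a node $E_0$ starts a string of non-nodes $E_1,\dots,E_k$. The string either stops (a \emph{leg}) or continues to a node $E_{k+1}$ (a \emph{bridge}). For bridges we allow $k=0$, and also $E_{k+1}=E_0$. Fix a small $x_0>0$. The torus actions match under the plumbing. They give a $T^2$-action preserving $\psi$ near the string and near the discs $|x|\le 2x_0$ in the adjacent nodes. In the lattice of this torus,
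\[
\det(V_i,V_{i+1})=1,\qquad V_{i-1}+V_{i+1}=-e_iV_i .
\]
So $\det(V_0,V_j)$ is the determinant of the negative of the intersection matrix of $E_1,\dots,E_{j-1}$. In particular it is positive for $j\geq1$.

For each bridge $e$, the part of $Y$ over the string and the two discs $|x|\le x_0$ is a \emph{neck} $P_e=T^2\times[-1,1]$. The rest of $Y$ consists of one \emph{piece} $Y_v$ for each node $v$, containing the parts over the legs at $v$. The field $V_v$ generates a circle action on $Y_v$. On a neck running from $v$ to $w$ we write $V_v,V_w$ for the linearly independent constant fields $V_0,V_{k+1}$, which continue the actions from its two ends. Define $K$ to be the cone spanned by $V_v$ and $V_w$ on such a neck, and the ray spanned by $V_v$ on the remaining points of $Y_v$.

\begin{proposition}\label{prop:nodes}
For $c\ll0$ the fields $V_v$ have no zeros on $Y_v$, and some positive multiple of $\alpha_0$ is $K$-adapted. If the coordinate $t\in[-1,1]$ on a neck increases from $v$ to $w$, then $(\partial_t,V_v,V_w)$ is a positive frame.
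\end{proposition}

\begin{proof}
Consider a string as above. The function $\mu=d^c\psi(V_0)$ extends smoothly over $E$, equals $a_0$ on $E_0$, and satisfies $d\mu=-\iota_{V_0}\kappa$ by invariance. On $E_i$ the field $V_0$ rotates around the point $E_{i-1}\cap E_i$ with weight $\det(V_0,V_i)>0$. Hence $\mu$ increases strictly as we move along the string away from $E_0$. So $\mu\ge a_0$ on the string, and for a bridge $\mu>a_0$ on the circle $|x|=x_0$ in $E_{k+1}$.

As $c\to-\infty$ the level set $Y$ converges to $E$. For $c\ll0$ we conclude that $\alpha_0(V_v)>0$ on $Y_v$. On a neck from $v$ to $w$ we conclude that the functions $p(t)=\alpha_0(V_v)$ and $q(t)=\alpha_0(V_w)$ are positive, and that
\[
r=\frac{p/a_v}{q/a_w}\qquad\text{satisfies}\qquad r(-1)<1<r(1).
\]
With $d\theta_1,d\theta_2$ dual to $V_v,V_w$, we have $\alpha_0=p\,d\theta_1+q\,d\theta_2+h(t)\,dt$ and
\[
\alpha_0\wedge d\alpha_0=(p'q-pq')\,dt\wedge d\theta_1\wedge d\theta_2 .
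\]
Thus $r'$ has no zeros. It follows that $r'>0$, which proves the claim about the frame.

Choose a smooth positive function $m(r)$ which equals $\max(1,r)$ outside a small neighbourhood of $1$, with $m(r)$ nondecreasing and $m(r)/r$ nonincreasing. Put
\[
\alpha=\frac{a_v}{\alpha_0(V_v)}\,\alpha_0\ \text{ on }Y_v,\qquad
\alpha=\frac{a_v\,m(r)}{p}\,\alpha_0\ \text{ on the neck}.
\]
These definitions agree near both ends of the neck, and $\alpha$ is positive on the nonzero vectors of $K$. On $Y_v$ the form $\alpha$ is invariant with $\alpha(V_v)=a_v$, so its Reeb field is $V_v/a_v$. On the neck, $\hat p=\alpha(V_v)=a_vm(r)$ is nondecreasing and $\hat q=\alpha(V_w)=a_wm(r)/r$ is nonincreasing. The Reeb field there is a positive multiple of $-\hat q'V_v+\hat p'V_w$, which lies in $K$.
\end{proof}

Suppose next that $\Gamma$ is a cycle. Then $Y=(\R^2\times\R)/\pi$, where $\pi=\Z^2\rtimes\Z$ is generated by the lattice translations and a map $(z,t)\mapsto(Az,t+1)$, and the lift of $\alpha_0$ is invariant under all translations of $\R^2$. Unrolling the cycle gives an infinite chain of curves $E_i$ and vectors $V_i\in\Z^2$. By the standard description of cusps \cite[Section~2]{Hi}, the matrix $A$ is hyperbolic with positive eigenvalues, and $\det(V_i,V_j)>0$ for $i<j$. Moreover, the closed cone $K$ spanned by the $V_i$ is a quadrant bounded by the eigenlines of $A$. It descends to a cone field on $Y$.

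\begin{proposition}\label{prop:cusp}
For a cycle and $c\ll0$, some positive multiple of $\alpha_0$ is $K$-adapted.
\end{proposition}

\begin{proof}
Apply the first paragraph of the previous proof in both directions from $E_j$. It gives $d^c\psi(V_j)>0$ on the whole infinite chain, so $d^c\psi(V)\ge0$ there for all $V\in K$. If $V$ spans a boundary ray of $K$, then $\det(V,V_i)$ is nonzero with a sign independent of $i$. So $d^c\psi(V)$ is strictly monotone along the chain, and is therefore positive. By compactness of $E$, the form $\alpha_0$ is positive on the nonzero vectors of $K$ for $c\ll0$.

Take eigencoordinates in which $K=\{z_1,z_2\ge0\}$. Then $\alpha_0=p\,dz_1+q\,dz_2+h\,dt$ with $p,q>0$. The function $pq$ descends to $Y$, so we may rescale the form to have $pq=1$. The contact condition now gives $p'q'<0$. The Reeb field is a positive multiple of $|q'|\partial_{z_1}+|p'|\partial_{z_2}\in K$.
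\end{proof}

\section{Diffeomorphisms of the link}
\label{sec:diff}

We first list the results of 3-manifold topology that we use. Put $\pi=\pi_1(Y)$. If $\pi$ is infinite, then $Y$ is aspherical. It is either Haken or Seifert fibered with geometry $\mathrm{Nil}$ or $\widetilde{SL}_2$ \cite{Ne}.

\begin{enumerate}
\item[(T1)] For such $Y$, homotopic diffeomorphisms are isotopic. The identity component $\Diff_0(Y)$ is aspherical, and evaluation at a point identifies its fundamental group with the center of $\pi$. Equivalently, the group $\mathcal D$ of diffeomorphisms of the universal cover $\widetilde Y$ which commute with $\pi$ is weakly contractible. See \cite{Wa, Ha1, Ha2, Iv} for Haken manifolds and \cite{Sc, BO, MS, BK3} for the others.

\item[(T2)] If $\Gamma$ has a bridge, the middle tori of the necks form the minimal JSJ family of $Y$, which is unique up to isotopy. The pieces have incompressible boundary and nonabelian fundamental group. See \cite{Ne, PP, KN}.

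\item[(T3)] If $\pi$ is infinite, every diffeomorphism $Y_v\to Y_{v'}$ between pieces is isotopic to one taking $V_v$ to $\pm V_{v'}$. This is the uniqueness up to isotopy of the Seifert fibration with orientable base \cite{Ja, Sc, BO}, together with the fact that two effective circle actions with the same oriented orbits are conjugate by an isotopy. The case without bridges, $Y_v=Y$, is included.

\item[(T4)] Let $F$ be a compact orientable 2-orbifold with $\chi^{\rm orb}(F)\le0$. The group of diffeomorphisms of its universal cover which commute with $\pi_1^{\rm orb}(F)$, and agree with the identity to infinite order along the boundary, is weakly contractible. See \cite{EE, ES}, and \cite{MH} for cone points.

\item[(T5)] If $\pi$ is finite, then $Y=S^3/\Lambda$ for a finite group $\Lambda\subset U(2)$ acting freely \cite{Br}. The inclusion $\operatorname{Isom}(Y)\to\Diff(Y)$ is a homotopy equivalence \cite{Ha2, BK1, BK2}.
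\end{enumerate}

In the situation of (T5), let $\omega_u$ ($u\in S^2$) be the constant self-dual 2-forms on $\C^2$ of the same length as the K\"ahler form $\omega_{u_0}$. Let $\alpha_u$ be the contraction of $\omega_u$ with the radial field, restricted to $S^3$. The group $SO(4)$ acts on this 2-sphere, and $g\in U(2)$ acts as the rotation about $u_0$ through the angle $\arg\det g$. The form $\alpha_{u_0}$ descends to a Milnor fillable form on $Y$. We call $Y$ \emph{exceptional} if $\Lambda\subset SU(2)$, in which case all the $\alpha_u$ descend.

\begin{proposition}\label{prop:G}
If $Y$ is not exceptional, there are a cone field $K$, a $K$-adapted Milnor fillable form $\alpha$, and a subgroup $G\subset\Diff^+(Y)$ such that $g_*K=\pm K$ for all $g\in G$ and the inclusion $G\to\Diff^+(Y)$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Suppose that $\pi$ is finite. The only points of $S^2$ fixed by $\Lambda$ are $\pm u_0$, so the normalizer of $\Lambda$ in $SO(4)$ preserves $\alpha_{u_0}$ up to sign. Take $\alpha=\alpha_{u_0}$, let $K$ consist of the rays of its Reeb field, and let $G=\operatorname{Isom}^+(Y)$. The claim follows from (T5).

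If $\pi$ is infinite, we take $K$ and $\alpha$ from Section~\ref{sec:cones}. The map $\mathcal D\to\Diff_0(Y)$ is a covering. Given $G$, denote by $\widetilde G\subset\mathcal D$ the preimage of $G\cap\Diff_0(Y)$. By (T1) it suffices to check that
\begin{enumerate}
\item[(i)] $G$ meets every component of $\Diff^+(Y)$, and
\item[(ii)] $\widetilde G$ is weakly contractible.
\end{enumerate}

\emph{Cycles.} Let $G$ consist of the diffeomorphisms induced by the orientation preserving maps $(z,t)\mapsto(Bz+b,\pm t+s)$ which normalize $\pi$. An automorphism of $\pi$ preserves $\Z^2$ and acts on it by a matrix $B$ with $BAB^{-1}=A^{\pm1}$. Since $A-I$ is invertible over $\R$, we can choose $b$ so that conjugation by the above map is the given automorphism. With (T1) this gives (i). The group $\widetilde G$ consists of the translations in $t$, which gives (ii).

In eigencoordinates, $B$ is diagonal with positive determinant if the sign of $t$ is preserved, and antidiagonal with negative determinant otherwise. In both cases its two nonzero entries have the same sign, so $BK=\pm K$.

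\emph{Graphs with nodes.} Let $G$ consist of those $g\in\Diff^+(Y)$ which permute the necks, have the form
\begin{equation}\label{eq:neck}
(z,t)\mapsto (Bz+b(t),\pm t),\qquad B\in GL_2(\Z),
\end{equation}
on each neck, and satisfy $g_*V_v=\epsilon V_{v'}$ whenever $g(Y_v)=Y_{v'}$, with a sign $\epsilon$ independent of $v$. By continuity the matrices $B$ take the two constant fields of a neck to $\epsilon$ times those of its image. Hence $g_*K=\epsilon K$.

To prove (i), let $f\in\Diff^+(Y)$. By (T2) and (T3) we may assume that $f$ permutes the necks and that $f_*V_v=\epsilon_vV_{v'}$ on each piece. Up to the sign $\epsilon_v$, the restriction of $f$ to a boundary torus of $Y_v$ is $S^1$-equivariant, and so it is equivariantly isotopic to an affine map. By the equivariant uniqueness of collars, we may assume that $f$ has the form \eqref{eq:neck} near the boundary tori, with $b$ locally constant. The matrices at the two ends of a neck agree, since both give the action on homology. A diffeomorphism of $T^2\times[-1,1]$ which is the identity near the boundary is isotopic, relative to a neighbourhood of the boundary, to a map $(z,t)\mapsto(z+b(t),t)$ \cite{Wa}. We can therefore arrange \eqref{eq:neck} on all of each neck. Since $f$ preserves the orientation, the last assertion of Proposition~\ref{prop:nodes} gives $\epsilon_v\epsilon_w=1$ for every bridge $vw$. As $\Gamma$ is connected, all the signs agree, and $f\in G$.

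To prove (ii), let $\tilde g\in\widetilde G$. The lifts of the pieces and necks in $\widetilde Y$ form a tree. The stabilizer of a lifted piece is nonabelian by (T2), whereas two distinct lifted pieces have abelian common stabilizer. As $\tilde g$ commutes with $\pi$, it preserves every lifted piece, and hence every lifted neck. On a lifted neck it commutes with $\Z^2$, so it has the form $(z+b_e(t),t)$. It also commutes with the time-$2\pi$ flow of $V_v$, so its sign is $\epsilon=1$.

The assignment $\tilde g\mapsto(b_e)$ is a homomorphism to the vector space $\bigoplus_eC^\infty([-1,1],\R^2)$. It has a continuous section: extend each $b_e$ to a slightly longer interval by a continuous linear extension operator, and cut it off in the collars $x_0\le|x|\le2x_0$, where the torus still acts. Thus $\widetilde G$ is homotopy equivalent to the kernel. The kernel is $\prod_vH_v$, where $H_v$ consists of the diffeomorphisms of $\widetilde Y_v$ which commute with $\pi_1(Y_v)$ and with the flow of $V_v$, and agree with the identity to infinite order along the boundary. If there are no bridges, then simply $\widetilde G=H_v$.

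Now $\widetilde Y_v$ is a principal $\R$-bundle over the universal cover of the base orbifold $F_v$. So $H_v$ maps to the group described in (T4). Lifting isotopies horizontally for the invariant connection $\alpha/a_v$ shows that this map is a Serre fibration. Its fiber is the vector space of smooth functions on $F_v$ which vanish to infinite order along the boundary. Hence $H_v$ is weakly contractible, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
By \cite[Theorem~1.2]{CNP}, the Milnor fillable structures on $Y$ are the pullbacks of any one of them by elements $f\in\Diff^+(Y)$.

Suppose that $Y$ is not exceptional, and take $K,\alpha,G$ from Proposition~\ref{prop:G}. Then $f$ is isotopic to some $g\in G$, say with $g_*K=\epsilon K$. By Lemma~\ref{lem:cone},
\begin{equation}\label{eq:path}
(1-s)\alpha+s\,\epsilon g^*\alpha,\qquad s\in[0,1],
\end{equation}
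is a path of contact forms, and Gray's theorem gives (a). For (b), Proposition~\ref{prop:G} allows us to reduce the structure group of the bundle to $G$. Each fiber then has a convex set of adapted forms, well defined up to an overall sign. A partition of unity on the base gives a continuous family of such forms, up to sign. Each of them is Milnor fillable by Lemma~\ref{lem:cone} and Gray's theorem.

Suppose that $Y$ is exceptional. By (T5), $f$ is isotopic to an isometry $g$, and $g^*\alpha_{u_0}=\alpha_u$ for some $u$. A path from $u$ to $u_0$ in $S^2$ gives (a).

It remains to show that (b) fails here. The subgroup $Sp(1)\subset SO(4)$ commuting with $SU(2)$ acts on $Y$. Use this action as the clutching function of a $Y$-bundle over $S^4$. Suppose that the bundle had a family of Milnor fillable plane fields. Trivializing over the two hemispheres and using (a), we would find that $g\mapsto\ker g^*\alpha_{u_0}$ is a null-homotopic map from $Sp(1)$ to the space of plane fields on $Y$. Evaluate at a point $y\in Y$. The map $g\mapsto g^{-1}u_0$ is a Hopf fibration $Sp(1)\to S^2$, and $u\mapsto\ker(\alpha_u)_y$ is the double covering $S^2\to\R P^2$. Their composition is not null-homotopic, a contradiction.
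\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu C$ be a convex neighbourhood given by Proposition~\ref{prop:convex}, with Liouville form $\lambda$ near its boundary. Let $(W,\omega_W)$ be a strong filling of a Milnor fillable structure, with Liouville form $\lambda_W$ near $\partial W$. A Milnor fiber is such a filling.

An isotopy of the gluing map can be absorbed in a collar of $\partial W$. By Theorem~\ref{thm:contact}(a) we may thus assume that $\phi^*\lambda=h\lambda_W$ on $\partial W$, for a nowhere zero function $h$. Multiply $\omega_W$ and $\lambda_W$ by a small constant with the same sign as $h$. This changes neither the orientation of $W$ nor its Liouville field, and afterwards $h>1$. Attach to $W$ the region $\{0\le s\le\log h\}$ of the symplectization $(\R\times\partial W,d(e^s\lambda_W))$. The Liouville form restricts to $\phi^*\lambda$ on the new boundary. The two Liouville flows therefore glue the enlarged $W$ symplectically to $X-\Int\nu C$, as in \cite{Et}. This proves (a).

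This gluing works continuously for a compact family of maps preserving the contact planes. For (b), identify $\partial W$ and $\partial\nu C$ with $Y$ by contactomorphisms, so that the given family lies in $\Diff^+(Y)$. Suppose that $Y$ is not exceptional. By Proposition~\ref{prop:G} the family is homotopic to one in $G$. Applying Gray's theorem with parameters to the paths \eqref{eq:path}, we deform it further to a family preserving the plane field, and then glue.

If $Y$ is exceptional, the singularity is $\C^2/\Lambda$. By Kronheimer \cite{Kr}, $W$ is diffeomorphic to a large compact part of an ALE hyperk\"ahler manifold. Its K\"ahler forms $\Omega_u$ ($u\in S^2$) are asymptotic to the forms $\omega_u$ on $\C^2/\Lambda$. We have $H^2(Y;\R)=0$, so on a distant shell of radii $R$ and $2R$ we can write $\Omega_u-\omega_u=d\eta_u$, with $\eta_u$ linear in $u$ and $|\eta_u|=o(R)$. Cutting off $\eta_u$ gives a continuous family of symplectic forms $\Omega'_u$ on $W$ which equal $\omega_u$ near the boundary. Thus $(W,\Omega'_u)$ is a strong filling of $\ker\alpha_u$. By (T5) the given family of gluing maps is homotopic to a family of isometries $g_b$, and $g_b^*\alpha_{u_0}=\alpha_{u(b)}$ with $u(b)$ continuous. Gluing in $(W,\Omega'_{u(b)})$ by $g_b$ completes the proof.
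\end{proof}

\section{An example}
\label{sec:example}

We show that the manifolds in Theorem~\ref{thm:main} do depend on the gluing map.

\subsection*{The singularity}
Let $f\in\C[x,y,z]$ define an isolated singularity at the origin whose good resolution contains a curve of genus at least two. The singularities in \cite[Section~4]{PS} provide such examples with two curves of positive genus. Their links are neither Seifert fibered nor rational homology spheres. The Milnor fiber $W$ of $f$ is simply connected.

\subsection*{The ambient manifold}
Choose $k$ so that adding terms of order at least $k$ does not change the singularity, and choose an even $d>\max(k,\deg f)$. Consider the linear system of degree $d$ surfaces in $\C P^3$ spanned by $f$ and the polynomials vanishing to order at least $k$ at $0$. It embeds $\C P^3-\{0\}$ in a projective space. A general member $S_0$ is smooth away from $0$ and has the given singularity there. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part~II]{GM},
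\[
\pi_1(S_0-\{0\})\cong\pi_1(\C P^3-\{0\})=1.
\]
Let $X$ be a good resolution of $S_0$, with a K\"ahler form, and let $C$ be the exceptional curve. Then $Z=X-\Int\nu C$ is simply connected. For a suitable $\phi_0$, the manifold $X_{\phi_0}$ is a smooth surface of degree $d$, which is spin because $d$ is even.

\subsection*{Changing the gluing map}
The manifolds $Z$ and $W$ have unique spin structures. Via $\phi_0$ these induce the same spin structure $\mathfrak s$ on $Y=\partial\nu C$. For $\tau\in\Diff^+(Y)$, the simply connected manifold $X_{\tau\phi_0}$ is spin if and only if $\tau^*\mathfrak s=\mathfrak s$.

In a component of $C$ of genus at least two, take a pair of pants $F$ which avoids the double points and has three nonseparating boundary circles. Then $F\times S^1\subset Y$ is a spin 3-manifold bounded by three tori. The translation invariant spin structure on a torus generates $\Omega_2^{\rm Spin}=\Z/2$, so it cannot occur on all three. On one of the tori, say $T$, the structure $\mathfrak s$ therefore differs from the invariant one along some class $\gamma\in H_1(T;\Z)$.

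On a collar $T\times[0,1]$ put $\tau(z,t)=(z+\chi(t)\gamma,t)$, where $\chi$ increases from $0$ to $1$, and extend $\tau$ by the identity. There is a framed loop in $Y$ crossing $T$ once. The map $\tau$ adds to it a copy of $\gamma$ with its invariant framing, which changes the value of $\mathfrak s$ on it. Hence $\tau^*\mathfrak s\ne\mathfrak s$. Theorem~\ref{thm:main} now gives the following.

\begin{proposition}
The manifolds $X_{\phi_0}$ and $X_{\tau\phi_0}$ are simply connected and carry symplectic forms extending the given form on $Z$. The first has even intersection form and the second has odd intersection form, so they are not homotopy equivalent. \qed
\end{proposition}

\begin{remark}
{\rm Theorem~\ref{thm:main} concerns existence. We have not proved that the symplectic form on $X_\phi$ is independent, up to deformation, of the contactomorphism chosen in the isotopy class of $\phi$. This would follow if every contactomorphism of a Milnor fillable structure which is smoothly isotopic to the identity were also contact isotopic to it. We do not know whether this is true.}
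\end{remark}

\begin{thebibliography}{CNP}

\bibitem[BK1]{BK1} R. Bamler and B. Kleiner, \emph{Ricci flow and diffeomorphism groups of 3-manifolds}, J. Amer. Math. Soc. 36 (2023).

\bibitem[BK2]{BK2} R. Bamler and B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem[BK3]{BK3} R. Bamler and B. Kleiner, \emph{Diffeomorphism groups of prime 3-manifolds}, arXiv:2108.03302.

\bibitem[BO]{BO} M. Boileau and J.-P. Otal, \emph{Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent. Math. 106 (1991).

\bibitem[Br]{Br} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968).

\bibitem[CNP]{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006).

\bibitem[DP]{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

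\bibitem[EE]{EE} C. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[ES]{ES} C. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[Et]{Et} J. Etnyre, \emph{Symplectic convexity in low-dimensional topology}, Topology Appl. 88 (1998).

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem[GS]{GS} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).

\bibitem[Go]{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

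\bibitem[Ha1]{Ha1} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds}, Topology 15 (1976).

\bibitem[Ha2]{Ha2} A. Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. 19 (1973).

\bibitem[Iv]{Iv} N. Ivanov, \emph{Diffeomorphism groups of Waldhausen manifolds}, J. Soviet Math. 12 (1979).

\bibitem[Ja]{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. 43, 1980.

\bibitem[KN]{KN} J. Koll\'ar and A. N\'emethi, \emph{Holomorphic arcs on singularities}, Invent. Math. 200 (2015).

\bibitem[Kr]{Kr} P. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989).

\bibitem[LM]{LM} T.-J. Li and C. Y. Mak, \emph{Symplectic divisorial capping in dimension 4}, arXiv:1407.0564.

\bibitem[MH]{MH} C. Maclachlan and W. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975).

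\bibitem[MS]{MS} D. McCullough and T. Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold}, J. Differential Geom. 93 (2013).

\bibitem[McL]{McL} M. McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. 204 (2016).

\bibitem[MW]{MW} M. Micallef and B. White, \emph{The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. 141 (1995).

\bibitem[Ne]{Ne} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981).

\bibitem[PS]{PS} H. Park and A. Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. 12 (2014).

\bibitem[PP]{PP} P. Popescu-Pampu, \emph{The geometry of continued fractions and the topology of surface singularities}, arXiv:math/0506432.

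\bibitem[Sc]{Sc} P. Scott, \emph{Homotopy implies isotopy for some Seifert fibre spaces}, Topology 24 (1985).

\bibitem[Sy]{Sy} M. Symington, \emph{Symplectic rational blowdowns}, J. Differential Geom. 50 (1998).

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[We]{We} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds out of reducible and cuspidal curves}, arXiv:math/0502355.

\end{thebibliography}

\end{document}
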